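\documentclass[final]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\BP}{{\mathcal{BP}}_k^n}
\newcommand{\vol}[1]{\left|#1\right|_n}
\newcommand{\dovr}{d_{\operatorname{ovr}}}
\newcommand{\eps}{\varepsilon}

\title[Functions with small lower dimensional sections]{A short construction of functions with small lower dimensional sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haddad \cite{Haddad} constructed, for $1\leq k\leq n-1$, an origin-symmetric convex body in $\R^n$ of volume $1$ carrying an even continuous probability density whose integral over each subspace of codimension $k$ is at most $(c\sqrt{k\log(n)/n})^k$. Tao \cite{Tao} recently removed the logarithm by a construction at several scales. We give a short, self-contained proof of the stronger bound
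\[
\int_F f\leq \left(c\sqrt{k/n}\right)^k .
\]
The body is a projection of the $2n$-dimensional cross-polytope, the same for all $k$, and the density comes from a product measure with an explicit Fourier transform. No nets or deviation inequalities are needed.
\end{abstract}

\maketitle

\section{Introduction}

The slicing problem for general measures concerns an origin-symmetric convex body $K\subseteq\R^n$ of volume $1$ and an even continuous probability density $f$ on $K$. One asks how small the quantity
\[
\max_{F\in G_{n,n-k}}\int_{K\cap F}f
\]
can be, where $G_{n,m}$ is the set of $m$-dimensional subspaces of $\R^n$. For $k=1$ the answer is of order $1/\sqrt n$. The lower bound is due to Koldobsky \cite{Kol14}. Klartag and Koldobsky \cite{KK} gave an example matching it up to a factor $\sqrt{\log\log n}$, and Klartag and Livshyts \cite{KL} gave one matching it up to a constant.

For general $k$ the problem is tied to Zhang's class $\BP$ of \emph{generalized $k$-intersection bodies} \cite{Zhang}. A star body belongs to $\BP$ if its radial function is a uniform limit, on the sphere, of functions $(\rho_1^k+\dots+\rho_m^k)^{1/k}$, where the $\rho_j$ are radial functions of centered ellipsoids. Writing $\vol{\,\cdot\,}$ for $n$-dimensional volume, put
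\[
\dovr(K,\BP)=\inf\left\{\left(\vol{D}/\vol{K}\right)^{1/n}: K\subseteq D\in\BP\right\}.
\]
Below, $c$ and $c'$ stand for positive universal constants, not necessarily the same at each occurrence.

\begin{theorem}[{\cite[Corollary 1]{Kol15}}]
\label{res_slicing}
If $K$ and $f$ are as above and $1\leq k\leq n-1$, then
\[
\max_{F\in G_{n,n-k}}\int_{K\cap F}f\geq \left(c\,\dovr(K,\BP)\right)^{-k}.
\]
\end{theorem}

By a theorem of Koldobsky, Paouris and Zymonopoulou \cite{KPZ}, in the form given in \cite[Proposition 1]{Kol15}, all origin-symmetric convex bodies satisfy
\begin{equation}
\label{eq_upper}
\dovr(K,\BP)\leq c\sqrt{n/k}\,\left(\log(en/k)\right)^{3/2}.
\end{equation}
Haddad \cite[Theorem 1.4]{Haddad} showed that these two estimates together lose at most logarithmic factors. For every $n\geq2$ and $1\leq k\leq n-1$ he found $K$ and $f$ as above with
\begin{equation}
\label{eq_haddad}
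\int_{K\cap F} f\leq\left(c\sqrt{\frac{k\log(n)}{n}}\right)^k\qquad\text{for all }F\in G_{n,n-k}.
\end{equation}
Following \cite{KK}, he places Gaussians at about $n^{k/2+4}$ random points. The sections are controlled by a spherical integral, a deviation inequality and Szarek's nets of the Grassmannian, and the volume by Gluskin's theorem on polytopes. For $k=1$ this scheme is also presented in \cite{KZ}. Tao \cite[Lemma 3.3]{Tao} removed $\log(n)$ from \eqref{eq_haddad} in the essential range $k\leq n/2$. That proof convolves discrete measures at several scales, and uses random rounding and Maurey's covering lemma.

The purpose of this note is to give a much shorter proof of \eqref{eq_haddad}, which yields the bound without the logarithm at no extra cost.

\begin{theorem}
\label{res_main}
For each $n\geq2$ there is an origin-symmetric polytope $K\subseteq\R^n$ of volume $1$, with at most $4n$ vertices, having the following property. For each $1\leq k\leq n-1$, some even continuous probability density $f$ on $\R^n$, supported in $K$, satisfies
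\[
\int_{F+z}f\leq\left(c\sqrt{\frac kn}\right)^k\qquad\text{for all }F\in G_{n,n-k},\ z\in\R^n .
\]
\end{theorem}

Taking $z=0$ gives \eqref{eq_haddad}, since $\log(n)\geq\log(2)$, and taking $k=1$ gives the theorem of \cite{KL}. Comparison with Theorem \ref{res_slicing} shows that a single body attains \eqref{eq_upper}, up to the logarithmic factor, in all codimensions.

\begin{corollary}
The polytope of Theorem \ref{res_main} satisfies $\dovr(K,\BP)\geq c\sqrt{n/k}$ for all $1\leq k\leq n-1$.
\end{corollary}

The idea is to prescribe the Fourier transform of the density. An integral over $F+z$ is bounded by an integral of the Fourier transform over $F^\perp$, so one pointwise decay estimate handles all subspaces at once. We use a power of $\prod_{j=1}^{2n}(1+\xi_j^2)^{-1}$, restricted to an $n$-dimensional subspace of $\R^{2n}$ on which this product decays quickly. The codimension enters only through the exponent.

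Several ingredients are borrowed. The subspace is found by adapting Szarek's volume ratio proof \cite{Szarek} of Kashin's theorem \cite{Kashin}. Subspaces of this type were used by Ball \cite{BallShadows} to produce a body all of whose shadows are large. Random polytopes with $O(n)$ vertices, and the elementary count that bounds their volume, go back to Gluskin \cite{Gluskin}. Estimating sections through the Fourier transform is classical, as in \cite{BallCube}. The Gaussian smoothing and the final normalization follow \cite{KK,Haddad}. None of the results of these papers is used in the proof.

\section{Proof of Theorem \ref{res_main}}

We write $|x|$ for the Euclidean norm, $\|x\|_1=\sum_j|x_j|$, and $\|x\|_L$ for the norm whose unit ball is $L$. The Euclidean unit ball of $\R^m$ has volume $\omega_m=\pi^{m/2}/\Gamma(m/2+1)$. Thus $\omega_{2n}=\pi^n/n!$ and, since $\Gamma(t+1)\geq(t/e)^t$, we have $\omega_k\leq(2\pi e/k)^{k/2}$. Let
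\[
g(x)=\prod_{j=1}^{2n}\frac1{1+x_j^2},\qquad x\in\R^{2n},
\]
so that $0<g\leq1$ and $\int_{\R^{2n}}g=\pi^{2n}$.

\begin{lemma}
\label{res_subspace}
There is an $n$-dimensional subspace $E\subseteq\R^{2n}$ such that
\[
g(\xi)\leq\left(\frac{13\sqrt n}{|\xi|}\right)^n\qquad\text{for all }\xi\in E\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
Let $E$ be uniformly distributed in $G_{2n,n}$ and, given $E$, let $\theta$ be uniform on the unit sphere of $E$. By rotational invariance $\theta$ is uniform on $S^{2n-1}$. Polar coordinates, first in $E$ and then in $\R^{2n}$, give
\[
\E\int_E g(x)|x|^n\,dx
=n\omega_n\,\E\int_0^\infty g(r\theta)r^{2n-1}\,dr
=\frac{n\omega_n}{2n\,\omega_{2n}}\int_{\R^{2n}}g
=\frac{\omega_n}2\,\pi^n n!.
\]
Fix a subspace $E$ for which the integral does not exceed this mean.

Let $\xi\in E\setminus\{0\}$, and let $u$ range over the half-ball
\[
\{u\in E: |u|\leq\sqrt{n/2},\ \langle u,\xi\rangle\geq0\}.
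\]
Then $|\xi+u|\geq|\xi|$ and $\|u\|_1\leq\sqrt{2n}\,|u|\leq n$. As $t\mapsto\log(1+t^2)$ is $1$-Lipschitz, it follows that $g(\xi+u)\geq e^{-n}g(\xi)$. Integrating in $u$, we find
\[
\frac{\omega_n}2\left(\frac n2\right)^{n/2}e^{-n}g(\xi)|\xi|^n
\leq\int_Eg(x)|x|^n\,dx\leq\frac{\omega_n}2\,\pi^nn^n .
\]
Hence $g(\xi)|\xi|^n\leq(e\pi\sqrt{2n})^n\leq(13\sqrt n)^n$.
\end{proof}

From now on we work in this Euclidean space $E$ in place of $\R^n$. Let $P:\R^{2n}\to E$ be the orthogonal projection and $e_1,\dots,e_{2n}$ the standard basis of $\R^{2n}$. Recall that the gamma distribution of shape $\alpha>0$ has density $t^{\alpha-1}e^{-t}/\Gamma(\alpha)$ on $(0,\infty)$, mean $\alpha$ and characteristic function $(1-it)^{-\alpha}$.

\begin{definition}
\label{def_K_f}
Let $K_0\subseteq E$ be the convex hull of $\pm Pe_1,\dots,\pm Pe_{2n}$. Given $1\leq k\leq n-1$, let
\[
X=P(U-V),
\]
where the $4n$ coordinates of $U,V\in\R^{2n}$ are independent gamma variables of shape $2k/n$. Let $G$ be a standard Gaussian vector in $E$, independent of $X$, and put $\eps=1/\E\|G\|_{K_0}$. Let $f_0$ be the density of $X+\eps G$, that is,
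\[
f_0(x)=\E\,\gamma(x-X),\qquad\text{where }\gamma(x)=(2\pi\eps^2)^{-n/2}e^{-|x|^2/(2\eps^2)} .
\]
\end{definition}

The vectors $Pe_j$ span $E$, so $K_0$ is an origin-symmetric convex body in $E$. The function $f_0$ is even because $X$ is symmetric, and it is continuous by dominated convergence. The following propositions estimate the sections of $f_0$, the volume of $K_0$, and the dilation of $K_0$ needed to hold most of the mass of $f_0$.

\begin{proposition}
\label{res_section}
If $F\subseteq E$ is a subspace of codimension $k$ and $z\in E$, then
\[
\int_{F+z}f_0\leq2\left(9\sqrt{n/k}\right)^k .
\]
\end{proposition}

\begin{proof}
Put $R=13\sqrt n$. For $\xi\in E\setminus\{0\}$ we have $\langle\xi,X\rangle=\langle\xi,U-V\rangle$, so independence and Lemma \ref{res_subspace} give
\begin{equation}
\label{eq_fourier}
\E e^{i\langle\xi,X\rangle}
=\prod_{j=1}^{2n}\left|(1-i\xi_j)^{-2k/n}\right|^2
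=g(\xi)^{2k/n}\leq\min\left\{1,(R/|\xi|)^{2k}\right\}.
\end{equation}
Let $H$ be the orthogonal complement of $F$ in $E$, which has dimension $k$. For $p\in E$,
\[
\int_{F+z}\gamma(x-p)\,dx=(2\pi)^{-k}\int_He^{i\langle\xi,p-z\rangle}e^{-\eps^2|\xi|^2/2}\,d\xi ,
\]
since both Gaussian integrals equal $(2\pi\eps^2)^{-k/2}e^{-d^2/(2\eps^2)}$, where $d$ is the distance from $p$ to $F+z$. Set $p=X$ and take expectations. By Fubini's theorem and \eqref{eq_fourier},
\[
\int_{F+z}f_0\leq(2\pi)^{-k}\int_H\min\left\{1,(R/|\xi|)^{2k}\right\}d\xi=2\omega_k\left(\frac R{2\pi}\right)^k .
\]
Here the regions $|\xi|\leq R$ and $|\xi|>R$ each contribute $\omega_kR^k$ to the integral. It remains to use $\omega_k\leq(2\pi e/k)^{k/2}$ and $13\sqrt{e/(2\pi)}<9$.
\end{proof}

\begin{proposition}
\label{res_volume}
We have $\vol{K_0}^{1/n}\leq16e/n$.
\end{proposition}

\begin{proof}
By Carath\'eodory's theorem, applied in a facet, each boundary point of $K_0$ is a convex combination of $n$ of the $4n$ vectors $\pm Pe_j$. So $K_0$ is covered by the $\binom{4n}n\leq16^n$ simplices spanned by the origin and $n$ of these vectors. Since $|Pe_j|\leq1$, each simplex has volume at most $1/n!\leq(e/n)^n$.
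\end{proof}

\begin{proposition}
\label{res_mass}
We have $\int_E\|x\|_{K_0}f_0(x)\,dx\leq9k$.
\end{proposition}

\begin{proof}
By the definition of $K_0$, $\|Py\|_{K_0}\leq\|y\|_1$ for all $y\in\R^{2n}$. Therefore
\[
\E\|X+\eps G\|_{K_0}\leq\E\|U\|_1+\E\|V\|_1+1=4n\cdot\frac{2k}n+1\leq9k. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{res_main}]
The polytope $K=K_0/\vol{K_0}^{1/n}$ is origin-symmetric, has volume $1$ and at most $4n$ vertices, and does not depend on $k$. Let $\lambda=18k\vol{K_0}^{1/n}$, so that $\lambda K=18kK_0$. By Proposition \ref{res_volume}, $\lambda\leq c'k/n$. Define
\[
h(y)=\lambda^nf_0(\lambda y)\max\{0,1-\|y\|_K\},\qquad y\in E.
\]
This function is non-negative, even, continuous and supported in $K$. The substitution $x=\lambda y$ and Proposition \ref{res_mass} give
\[
\int_Eh\geq\int_E\left(1-\frac{\|x\|_{K_0}}{18k}\right)f_0(x)\,dx\geq\frac12 .
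\]
Hence the probability density $f=h/\int_Eh$ satisfies $f(y)\leq2\lambda^nf_0(\lambda y)$. By Proposition \ref{res_section}, for any subspace $F\subseteq E$ of codimension $k$ and any $z\in E$,
\[
\int_{F+z}f\leq2\lambda^k\int_{F+\lambda z}f_0
\leq4\left(\frac{c'k}n\cdot9\sqrt{\frac nk}\right)^k
\leq\left(c\sqrt{\frac kn}\right)^k . \qedhere
\]
\end{proof}

\end{document}
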